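\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact temperature profile and current in an anomalous heat
transport model with partially reflecting boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary temperature profile and current of the harmonic chain with
momentum exchange are determined for large length $N$, for free or pinned
ends and for any coupling to the heat baths. The second moments of the finite
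chain are mapped exactly onto a resistor network with long-range links. This
is used to prove, from the microscopic dynamics, that the profile converges
uniformly and that $\sqrt N$ times the current has a limit. The limits obey an
integral equation which had been proposed on hydrodynamic grounds, and solved
only when the reflection coefficient $R$ of the boundaries is $0$ or $1$. The
equation is solved here for every $0\le R\le1$ and every conductivity exponent
$0<\alpha<1$. The solution is a Laplace integral of a function given by an
explicit, geometrically convergent recursion. It yields the current, which is
shown to be largest at impedance matching, and the exponent and amplitude of
the boundary singularity.
\end{abstract}

According to Fourier's law, a bar of length $N$ with its ends held at
temperatures $T_+>T_-$ carries a heat current $J$ of order $\Delta T/N$, where
$\Delta T=T_+-T_-$, and the details of the contacts are forgotten as
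$N\to\infty$. Both statements can fail in one-dimensional systems that conserve
momentum~\cite{LLP,Dhar,DKK}. The current then scales as $N^{\alpha-1}$ with
$\alpha>0$, and the temperature gradient diverges as $x^{-\nu}$ at distance $x$
from an end. The prefactor of the current and the exponent $\nu$ may depend on
the boundary conditions (BCs).

The harmonic chain with momentum exchange (HCME) is the standard tractable model
of these effects~\cite{BBO,JKO}. For fixed BCs, Lepri, Mej\'ia-Monasterio and
Politi obtained its stationary profile and current from a formal continuum
expansion of the covariance equations~\cite{LMP}, see also~\cite{KBSKD}. For free
BCs both quantities were found numerically to depend on the friction of the
baths~\cite{Delfini}. Cividini, Kundu, Miron and Mukamel~\cite{CKMM} traced this
dependence to the partial reflection of sound at the ends. Assuming linear
response, fluctuating hydrodynamics and the absence of temperature jumps, they
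argued that the rescaled gradient $\cU(x/N)=-NT'(x)/\Delta T$ and the rescaled
current $\cJ=N^{1-\alpha}J/\Delta T$ satisfy
\begin{equation}
\label{eq:int}
\int_0^1\cK(u,v)\,\cU(v)\,\dd v=\cJ\quad(0<u<1),\qquad\int_0^1\cU(v)\,\dd v=1,
\end{equation}
with the $\alpha=\frac12$ case of the kernel
\begin{equation}
\label{eq:images}
\cK(u,v)=\kappa_0\,\Gamma(1-\alpha)\sum_{n=-\infty}^{\infty}
\left[\frac{R^{|2n|}}{|2n+u-v|^{1-\alpha}}
-\frac{R^{|2n+1|}}{|2n+u+v|^{1-\alpha}}\right].
\end{equation}
Here $\kappa_0>0$ is a constant and $0\le R\le1$ is the reflected fraction of the
sound energy. The same equation describes L\'evy flights that are reflected with
probability $R$~\cite{CKMM,LP}. Its solution is known for
$R=0$~\cite{Buldyrev,DSD} and $R=1$~\cite{LMP}. Intermediate values were treated
numerically in~\cite{CKMM}, and we know of no solution in the later
literature~\cite{DKK,Miron,Kundu}.

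On the rigorous side, the closest work is that of Komorowski and
Olla~\cite{KO1,KO2}. They study the chain with free BCs over times of order
$N^{3/2}$. Their theorems concern the weak convergence of the energy profile to
the solution of a fractional equation, and an upper bound of order $N^{-1/2}$ on
the time-averaged current. They do not state pointwise convergence of the
stationary profile or the value of the stationary current. Their boundary terms
also differ from those implied by~\cite{CKMM}, a point to which we return at the
end.

In this work we prove that~\eqref{eq:int} gives the large $N$ limit of the
stationary state of the HCME, with none of the assumptions above. We then
solve~\eqref{eq:int} for all $0\le R\le1$ and $0<\alpha<1$. The longer steps of
the proofs are carried out in three appendices.

Let us first define the model. The particles $i=1,\ldots,N$ have unit mass,
positions $q_i$ and momenta $p_i$, and obey
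\begin{equation}
\label{eq:eom}
\dot q=p,\qquad \dot p=-Vq-\lambda Ep+\xi_1\be_1+\xi_N\be_N,\qquad
V=\omega^2L+kE.
\end{equation}
The $\be_i$ are the unit vectors of $\mathbb R^N$,
$L=\sum_{i<N}(\be_{i+1}-\be_i)(\be_{i+1}-\be_i)^T$ and
$E=\be_1\be_1^T+\be_N\be_N^T$. The independent white noises $\xi_1$ and $\xi_N$
have strengths $2\lambda T_+$ and $2\lambda T_-$. In addition, each pair of
neighbors swaps momenta at rate $\gamma$. The parameters
$\omega,\gamma,\lambda>0$ and $k\ge0$ do not depend on $N$. Free BCs correspond
to $k=0$ and fixed BCs to $k=\omega^2$. The observables are the stationary
averages $T_i=\langle p_i^2\rangle$ and $J=\lambda(T_+-T_1)$. A stationary state
with finite second moments exists, since by linearity the second moments of a
chain started at rest are bounded by those of the Gibbs state at $T_+$.

Our first result is that, for any $\Delta T>0$,
\begin{equation}
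\label{eq:limit}
\lim_{N\to\infty}\max_{1\le i\le N}
\left|\frac{T_+-T_i}{\Delta T}-\int_0^{i/N}\cU(v)\,\dd v\right|=0,
\qquad
\lim_{N\to\infty}\frac{\sqrt N\,J}{\Delta T}=\cJ,
\end{equation}
where $(\cU,\cJ)$ is the unique positive solution
of~\eqref{eq:int}--\eqref{eq:images} with
\begin{equation}
\label{eq:param}
\alpha=\frac12,\qquad \kappa_0=\frac1{4\pi}\sqrt{\frac{\omega^3}{\gamma}},\qquad
R=\Big(\frac{\lambda-\omega}{\lambda+\omega}\Big)^2\ \text{ if }k=0,\qquad
R=1\ \text{ if }k>0.
\end{equation}

To prove it we view the exchanges as self-consistent reservoirs~\cite{BRV,BLL}.
Such an equivalence is known for velocity flips~\cite{DVL,Lukkarinen}, and
reservoirs that conserve momentum were considered in~\cite{HY}. Attach a vector
and a temperature to each of the labels $a=0,\ldots,N$,
\begin{gather*}
\bd_0=\sqrt\lambda\,\be_1,\quad\tau_0=T_+,\qquad
\bd_N=\sqrt\lambda\,\be_N,\quad\tau_N=T_-,\\
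\bd_a=\sqrt\gamma\,(\be_{a+1}-\be_a),\quad
\tau_a=\tfrac12\langle(p_{a+1}-p_a)^2\rangle\qquad(0<a<N),
\end{gather*}
and set $\Lambda=\sum_a\bd_a\bd_a^T=\gamma L+\lambda E$. A swap on bond $a$ maps
$p$ to $p-\bd_a(\bd_a\cdot p)/\gamma$. The matrix $\Sigma$ of stationary second
moments of $(q,p)$ therefore satisfies
\begin{equation}
\label{eq:lyap}
M\Sigma+\Sigma M^T+2\sum_{a=0}^N\tau_a
\begin{pmatrix}0&0\\0&\bd_a\bd_a^T\end{pmatrix}=0,\qquad
M=\begin{pmatrix}0&1\\-V&-\Lambda\end{pmatrix},
\end{equation}
where $q$ is taken modulo global translations if $k=0$. The flow $\ee^{Mt}$
dissipates energy at rate $p^T\Lambda p$ with $\Lambda$ positive definite, and a
trajectory with $p\equiv0$ has zero energy. Hence $\ee^{Mt}$ decays
exponentially. Its momentum block $G(t)$ has the transform
\[
Y(\Omega)=\int_0^\infty\ee^{-\ii\Omega t}G(t)\,\dd t
=\Big[\ii\Omega+\Lambda+\frac V{\ii\Omega}\Big]^{-1}.
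\]
Solving~\eqref{eq:lyap} and using Parseval's identity gives, for any real vector
$\mathbf x$,
\begin{equation}
\label{eq:parseval}
\langle(\mathbf x\cdot p)^2\rangle
=\sum_{a=0}^N\tau_a\,\frac2\pi\int_0^\infty|\mathbf x^TY\bd_a|^2\,\dd\Omega .
\end{equation}
If all the $\tau_a$ are replaced by $1$, then~\eqref{eq:lyap} is solved by the
Gibbs covariance. The coefficients of the $\tau_a$ in~\eqref{eq:parseval} thus
add up to $|\mathbf x|^2$. We need them for $\mathbf x=\bd_b$ and
$\mathbf x=\be_i$,
\begin{equation}
\label{eq:WP}
W_{ab}=W_{ba}=\frac2\pi\int_0^\infty|\bd_a^TY\bd_b|^2\,\dd\Omega,\qquad
P_{ia}=\frac2\pi\int_0^\infty|\be_i^TY\bd_a|^2\,\dd\Omega .
\end{equation}
Since $\langle(\bd_a\cdot p)^2\rangle=|\bd_a|^2\tau_a$ for $0<a<N$, we obtain
\begin{equation}
\label{eq:kirchhoff}
\sum_bW_{ab}(\tau_a-\tau_b)=J\,(\delta_{a,0}-\delta_{a,N}),\qquad
T_i=\sum_aP_{ia}\tau_a,\qquad\sum_aP_{ia}=1 .
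\end{equation}
The equation for $a=0$ is the definition of $J$, and the one for $a=N$ follows by
summing the others. These are Kirchhoff's laws for a network with conductances
$W_{ab}$. Summing them over $a<i$ gives, for every $i=1,\ldots,N$,
\begin{equation}
\label{eq:fourier}
J=\sum_{j=1}^NK_N(i,j)\,(\tau_{j-1}-\tau_j),\qquad
K_N(i,j)=\sum_{a<\min(i,j)}\ \sum_{b\ge\max(i,j)}W_{ab}.
\end{equation}
A nonlocal Fourier law thus holds exactly at finite $N$.

The matrix $Y^{-1}$ is tridiagonal, so the network can be computed. We show in
Appendix~\ref{app:kernel} that for large $N$, $a\ne b$ and $m\ge1$,
\begin{equation}
\label{eq:bounds}
K_N(i,j)\le\frac C{\sqrt{1+|i-j|}},\qquad
W_{ab}\ge\frac c{|a-b|^{5/2}},\qquad
\sum_{a:\,|a-i|\ge m}P_{ia}\le\frac C{\sqrt m}.
\end{equation}
Throughout, $c$ and $C$ are positive constants that depend only on the fixed
parameters. We also show that
\begin{equation}
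\label{eq:Klim}
\sqrt N\,K_N(i,j)\to\cK(u,v)\qquad\text{when }i/N\to u,\ j/N\to v\ne u,
\end{equation}
with the parameters~\eqref{eq:param}. The kernel appears there in the form
\begin{equation}
\label{eq:laplace}
\cK(u,v)=\kappa_0\int_0^\infty\frac{g_s(u,v)}{s^{\alpha}}\,\dd s,\qquad
g_s(u,v)=\frac{(\ee^{su}-R\ee^{-su})(\ee^{s(1-v)}-R\ee^{-s(1-v)})}
{\ee^s-R^2\ee^{-s}}
\end{equation}
for $u\le v$, with $g_s$ symmetric in $u$ and $v$. Expanding the denominator
recovers~\eqref{eq:images}. Convergence of the kernel does not by itself exclude
temperature jumps at the contacts. These are ruled out by~\eqref{eq:bounds},
which implies
\begin{equation}
\label{eq:holder}
|\tau_a-\tau_b|\le C\,\Delta T\,\Big(\frac{|a-b|}N\Big)^{1/4},\qquad
|T_i-\tau_i|\le C\,\Delta T\,N^{-1/4}.
\end{equation}
Appendix~\ref{app:limit} derives~\eqref{eq:holder} and completes the proof
of~\eqref{eq:limit}.

We now solve~\eqref{eq:int}, for general $\alpha$. We look for $\cU$ as a
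superposition of exponentials, as in Case's method in transport
theory~\cite{Case}. Related Laplace-transform reductions are used for pure
power-law kernels on an interval~\cite{CK}. Put $\beta=\alpha/2$ and
\begin{equation}
\label{eq:defs}
h_s(u)=\frac{\ee^{-su}+\ee^{-s(1-u)}}{1+R\ee^{-s}},\qquad
\theta(s)=\frac{R+\ee^{-s}}{1+R\ee^{-s}},\qquad
\rho(s,t)=\frac{\sin\pi\beta}{\pi}\,\frac{(s/t)^{1-\beta}}{s+t}.
\end{equation}
Define $\Phi=\lim_{n\to\infty}\Phi_n$ by
\begin{equation}
\label{eq:rec}
\Phi_0=1,\qquad\Phi_{n+1}(s)=\int_0^\infty\rho(s,t)\,\theta(t)\,\Phi_n(t)\,\dd t .
\end{equation}
The sequence decreases, and its error is bounded by
\begin{equation}
\label{eq:error}
0\le\Phi_n(s)-\Phi(s)\le(1-R)\,
\frac{(\sin\pi\beta)^{n+1}}{1-\sin\pi\beta}\;s^{(1-\alpha)/2}.
\end{equation}
Our second result, proved in Appendix~\ref{app:solution}, is that the unique
positive solution of~\eqref{eq:int} is
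\begin{equation}
\label{eq:solution}
\cU(u)=\frac1\cN\int_0^\infty s^{\alpha-1}\,\Phi(s)\,h_s(u)\,\dd s,\qquad
\cJ=\frac{\pi^2\kappa_0}{(1+R)\,\cN\,\sin^2\pi\beta},
\end{equation}
where
\begin{equation}
\label{eq:norm}
\cN=2\int_0^\infty s^{\alpha-2}\,\Phi(s)\,\frac{1-\ee^{-s}}{1+R\ee^{-s}}\,\dd s .
\end{equation}
We do not have an elementary expression for $\Phi$ when $0<R<1$. The
bound~\eqref{eq:error} is however integrable in~\eqref{eq:solution}
and~\eqref{eq:norm}. For the HCME, $n$ steps of the recursion therefore give the
profile and the current with an error $O(2^{-n/2})$, uniformly in $R$. Since
$h_s$ is positive and convex, the limiting temperature profile is strictly
decreasing and has a single inflection point, at $u=\frac12$.

The boundary singularity is governed by the decay of $\Phi$ at large $s$. As
$u\to0$ we obtain
\begin{equation}
\label{eq:nu}
\cU(u)=\frac{B\,\Gamma(\nu)}{\cN}\,u^{-\nu}+O(1),\qquad
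\nu=\frac\alpha2+\frac1\pi\arcsin\Big(R\sin\frac{\pi\alpha}2\Big),
\end{equation}
where $B=1$ for $R=1$, and otherwise
\begin{equation}
\label{eq:B}
B=\frac{(1-R^2)\sin\pi\beta}{\pi\sqrt{1-R^2\sin^2\pi\beta}}
\int_0^\infty\frac{s^{\alpha-\nu-1}\,\Phi(s)}{\ee^s+R}\,\dd s>0 .
\end{equation}
For $\alpha=\frac12$ the value of $\nu$ is not new. It is the root of the
condition found in~\cite{CKMM} (see also~\cite{DKK}), which reduces to
$\sin\pi\nu-\cos\pi\nu=R$. That condition was obtained by assuming a power law,
whereas~\eqref{eq:nu} proves the power law and gives its amplitude. For every
$\alpha$ the exponent is strictly convex in $R$, so the linear dependence
suggested in~\cite{LP} is only approximate.

For the HCME the current~\eqref{eq:solution} reads
\begin{equation}
\label{eq:current}
J\simeq j(R)\,\Delta T\sqrt{\frac{\omega^3}{\gamma N}},\qquad
j(R)=\frac{\pi}{2(1+R)\,\cN}.
\end{equation}
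The two known cases are recovered as follows. At $R=1$ we have $\Phi=1$, and
expanding $h_s$ in a sine series gives the formulas of~\cite{LMP}. These are thus
proved, for any strength $k>0$ of the end springs. At $R=0$ uniqueness identifies
$\cU$ with the known solution, proportional to
$[u(1-u)]^{-1/4}$~\cite{Buldyrev,DSD}. In between, $j$ is strictly decreasing
(Appendix~\ref{app:solution}), from
\[
j(0)=\frac{\pi}{4\sqrt2\,\Gamma(3/4)^2}\approx0.370
\qquad\text{to}\qquad
j(1)=\frac{\pi^{3/2}}{8(\sqrt8-1)\,\zeta(3/2)}\approx0.146 .
\]
The asymptotic current is therefore largest for free ends with $\lambda=\omega$,
and no choice of $\lambda$ and $k$ reduces it by more than the factor
$j(0)/j(1)\approx2.54$.

These results settle the value of $R$ in the stationary state. Take $\omega=1$.
The stationary form of the equation stated in~\cite{KO1} is~\eqref{eq:int} with
$(1-R)/(1+R)=2\lambda$. Equation~\eqref{eq:param} gives $2\lambda/(1+\lambda^2)$,
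as predicted in~\cite{CKMM}, and the two agree only at weak coupling. For
$\lambda>\frac12$ the former value would make $g_s(u,u)>1$ at small $s$, while in
Appendix~\ref{app:kernel} $g_s$ arises as the average of a transmission
coefficient that cannot exceed $1$. The account in~\cite{KO2} has a different
boundary term, which depends on $\lambda$ only through a prefactor
$\lambda/(1+\lambda)^2=(1-R)/4$. It lacks the multiple reflections contained in
the denominator of~\eqref{eq:laplace}. We have not traced the origin of these
differences, and we do not treat the time-dependent problem.

The mapping~\eqref{eq:kirchhoff} also makes the L\'evy picture exact at finite
$N$. The ratio $(\tau_a-T_-)/\Delta T$ is the probability that a walker with jump
rates $W_{ab}$, started at $a$, reaches $0$ before $N$. The mapping relies on the
closure of the equations for the second moments and does not extend to anharmonic
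chains. The solution~\eqref{eq:solution}, on the other hand, applies to any system
whose kernel has the form~\eqref{eq:images}. It would be interesting to know
whether anharmonic chains are among them.

\appendix
\numberwithin{equation}{section}

\section{Derivation of the solution}
\label{app:solution}

We use the classical integrals, valid for $0<\re w<1$,
\begin{equation}
\label{eq:euler}
\int_0^\infty\frac{x^{w-1}}{1+x}\,\dd x=\frac\pi{\sin\pi w},\qquad
\mathrm{PV}\!\int_0^\infty\frac{x^{w-1}}{1-x}\,\dd x=\pi\cot\pi w .
\end{equation}
By the first one, $\rho(1,\cdot)$ is the probability density of a random variable
$X$ with $\Ex X^w=\sin\pi\beta/\sin\pi(\beta+w)$, and $\rho(s,\cdot)$ is the
density of $sX$. With independent copies $X_1,X_2,\ldots$ of $X$, the
recursion~\eqref{eq:rec} gives
\[
\Phi_n(s)=\Ex\prod_{m=1}^n\theta(sX_1\cdots X_m).
\]
Let $\eta=(1-\alpha)/2$, so that $\Ex X^\eta=\sin\pi\beta<1$. We have
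$0<\theta\le1$ and $1-\theta(t)\le(1-R)\min(1,t)\le(1-R)t^\eta$. Hence $\Phi_n$
decreases, and
\[
\Phi_n(s)-\Phi(s)\le\sum_{m>n}\Ex\big[1-\theta(sX_1\cdots X_m)\big]
\le(1-R)\,s^\eta\sum_{m>n}(\sin\pi\beta)^m ,
\]
which is~\eqref{eq:error}. The limit satisfies
\begin{equation}
\label{eq:fixed}
\Phi(s)=\int_0^\infty\rho(s,t)\,\theta(t)\,\Phi(t)\,\dd t .
\end{equation}
It is positive near $0$ by~\eqref{eq:error}, hence everywhere
by~\eqref{eq:fixed}. Since $|s\,\partial_s\rho|\le\rho$ and
$1-\Phi=\int\rho\,(1-\theta\Phi)\,\dd t$, we also have
\begin{equation}
\label{eq:reg}
|s\Phi'(s)|\le1-\Phi(s)\le Cs^\eta .
\end{equation}

Next we compute the action of $g_s$ on $h_t$. By~\eqref{eq:laplace}, $g_s/(2s)$ is
the Green function of $s^2-\partial_u^2$ with the condition
$\mathcal By:=(1+R)s\,y(0)-(1-R)y'(0)=0$ and its mirror image at $u=1$.
From~\eqref{eq:defs}, $\mathcal Bh_t=(s+t)+(s-t)\theta(t)$. It follows that for
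$s\neq t$
\begin{equation}
\label{eq:action}
\int_0^1g_s(u,v)\,h_t(v)\,\dd v
=\frac{h_t(u)-h_s(u)}{s-t}+\frac{h_t(u)-\theta(t)h_s(u)}{s+t}.
\end{equation}
Indeed the right side is symmetric about $u=\frac12$, is annihilated by
$\mathcal B$, and is mapped to $2sh_t$ by $s^2-\partial_u^2$.

Fix $0<u<1$ and let $I=(\cN/\kappa_0)\int_0^1\cK(u,v)\,\cU(v)\,\dd v$, with $\cU$
given by~\eqref{eq:solution}. Then $I$ is the integral of~\eqref{eq:action}
against $s^{-\alpha}t^{\alpha-1}\Phi(t)\,\dd s\,\dd t$. The integrand is positive,
so we may set $t=sx$ and integrate over $s$ first. Writing
$\Psi(s)=\Phi(s)h_s(u)$, we get
\begin{gather}
\label{eq:I}
I=\int_0^\infty\dd x\,x^{\alpha-1}\int_0^\infty\frac{\dd s}s
\left[2\,\frac{\Psi(sx)-\Psi(s)}{1-x^2}+h_s(u)\,Q(s,x)\right],\\
Q(s,x)=\frac{\Phi(s)-\Phi(sx)}{1-x}+\frac{\Phi(s)-\theta(sx)\Phi(sx)}{1+x}.
\notag
\end{gather}
The function $\Psi$ equals $2/(1+R)+O(s^\eta)$ near $0$ and decays exponentially.
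Frullani's formula gives
$\int_0^\infty[\Psi(sx)-\Psi(s)]\,\dd s/s=-2\ln x/(1+R)$. By the derivative of the
second integral in~\eqref{eq:euler}, the first term of~\eqref{eq:I} therefore
contributes
\begin{equation}
\label{eq:const}
\frac4{1+R}\int_0^\infty\frac{x^{\alpha-1}\ln x}{x^2-1}\,\dd x
=\frac{\pi^2}{(1+R)\sin^2\pi\beta}.
\end{equation}

We now show that the second term vanishes. By~\eqref{eq:reg},
$|Q|\le Cs^\eta(1+x^\eta)/(1+x)$. As $\alpha+\eta<1$, the double integral
converges absolutely and we may integrate over $x$ first. For every $y>0$,
\begin{equation}
\label{eq:key}
\int_0^\infty x^{\alpha-1}
\left[\frac{\rho(1,y)-\rho(x,y)}{1-x}+\frac{\rho(1,y)}{1+x}\right]\dd x
=\frac{y^{\alpha-1}}{1+y}.
\end{equation}
To see this, use partial fractions and $\alpha=2\beta$ to write the left side as
\[
\rho(1,y)\ \mathrm{PV}\!\int_0^\infty
\left[\frac{2x^{2\beta-1}}{1-x^2}-\frac{x^{\beta-1}}{1-x}
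+\frac{y\,x^{\beta-1}}{x+y}\right]\dd x .
\]
By~\eqref{eq:euler} the first two terms cancel and the third gives
$\pi y^\beta/\sin\pi\beta$, which proves~\eqref{eq:key}. Multiply~\eqref{eq:key}
by $\theta(sy)\Phi(sy)$ and integrate over $y$. The integrals can be exchanged
because $\int|\rho(1,y)-\rho(x,y)|\,\dd y\le\min(2,|\ln x|)$.
By~\eqref{eq:fixed}, $\int\rho(x,y)\theta(sy)\Phi(sy)\,\dd y=\Phi(sx)$, so the
result is $\int_0^\infty x^{\alpha-1}Q(s,x)\,\dd x=0$. Thus $I$
equals~\eqref{eq:const} for every $u$. Integrating $h_s$ over $u$ gives the
normalization~\eqref{eq:norm}, and~\eqref{eq:solution} solves~\eqref{eq:int}.

Uniqueness and monotonicity follow from positivity. Each $g_s$ is a multiple of
the Green function of a positive operator, so the form
$(U,U')_R=\iint\cK(u,v)U(u)U'(v)\,\dd u\,\dd v$ is positive definite. If
$(\cU',\cJ')$ is another positive solution, then $\cJ=(\cU,\cU')_R=\cJ'$. Hence
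$(\cU-\cU',\cU-\cU')_R=0$ and $\cU'=\cU$. The Cauchy--Schwarz inequality also
gives $\cJ\le(U,U)_R$ for any positive $U$ of unit integral. If $U$ is symmetric
about $\frac12$, then~\eqref{eq:laplace} yields
\[
\iint g_s(u,v)U(u)U(v)\,\dd u\,\dd v
=\iint\ee^{-s|u-v|}U(u)U(v)\,\dd u\,\dd v
-\frac{2R}{1+R\ee^{-s}}\Big(\int_0^1\ee^{-su}U(u)\,\dd u\Big)^2,
\]
which is strictly decreasing in $R$. Taking for $U$ the solution at $R$, we get
$\cJ(R')\le(U,U)_{R'}<(U,U)_R=\cJ(R)$ for $R'>R$.

It remains to derive~\eqref{eq:nu}. Let $R<1$, let $\nu$ be given
by~\eqref{eq:nu}, and put $\sigma=\alpha-\nu\in(0,\beta]$. The function
$\ell=(\theta-R)\Phi$ satisfies $0<\ell(s)\le\ee^{-s}$.
Iterating~\eqref{eq:fixed} in the form $\Phi(s)=\Ex\,\ell(sX)+R\,\Ex\,\Phi(sX)$
gives $\Phi(s)=\sum_{n\ge1}R^{n-1}\Ex\,\ell(sX_1\cdots X_n)$. We have
$R\,\Ex X^{-w}<1$ for $0<w<\sigma$. In the strip $0<\re w<\sigma$ the Mellin
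transform of the series therefore converges absolutely, to
\[
\int_0^\infty s^{w-1}\Phi(s)\,\dd s
=\frac{\sin\pi\beta}{\sin\pi(\beta-w)-R\sin\pi\beta}
\int_0^\infty s^{w-1}\ell(s)\,\dd s .
\]
The right side is meromorphic for $\re w>0$ and decays exponentially in the
imaginary direction. The zeros of the denominator are simple and lie at
$\sigma+2\mathbb Z$ and $1+\nu+2\mathbb Z$. Moving the inversion contour to
$\re w=1$ crosses only the pole at $\sigma$, so that
$\Phi(s)=Bs^{-\sigma}+O(s^{-1})$ with $B$ given by~\eqref{eq:B}. For $R=1$ the
same holds with $\sigma=0$ and $B=1$. Finally,
$s^{\alpha-1}(\Phi-Bs^{-\sigma})$ is integrable on $(0,\infty)$, and
$h_s(u)=\ee^{-su}+O(\ee^{-s/2})$ for $u\le\frac12$. Inserting this
in~\eqref{eq:solution} gives~\eqref{eq:nu}.

\section{Derivation of the kernel}
\label{app:kernel}

Let $\Omega>0$, $Z=\gamma+\omega^2/(\ii\Omega)$ and $Z_0=\lambda+k/(\ii\Omega)$,
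so that $Y^{-1}=\ii\Omega+ZL+Z_0E$. The bulk rows of this matrix give the
recursion $Z(\psi_{i+1}-2\psi_i+\psi_{i-1})=\ii\Omega\psi_i$. Every solution has
a flux
\begin{equation}
\label{eq:flux}
F_i=\re\big[Z(\psi_i-\psi_{i-1})\bar\psi_i\big]
=\re\big[Z(\psi_{i+1}-\psi_i)\bar\psi_i\big],\qquad
F_{i+1}-F_i=\gamma|\psi_{i+1}-\psi_i|^2 .
\end{equation}
The recursion is solved by $z^{\pm i}$, where
$z+z^{-1}-2=-\Omega^2/(\omega^2+\ii\gamma\Omega)$. The right side is not real, so
we can choose $|z|<1$. Put $\chi=Z(1-z)$. The first row of $Y^{-1}$ adds the
condition $Z(\psi_1-\psi_0)=Z_0\psi_1$, which is met by
\begin{equation}
\label{eq:psi}
\psi_i=z^{1-i}-rz^i,\qquad r=\frac{Z_0-\chi}{zZ_0+\chi}.
\end{equation}
The denominator of $r$ does not vanish. Indeed $\re Z_0>0$, and
summing~\eqref{eq:flux} over $i<0$ for the solution $z^{-i}$ gives
$\re(\chi/z)>0$. By reflection symmetry, $Y_{ij}=\psi_i\psi_{N+1-j}/D$ for
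$i\le j$. With $i'=N+1-i$, the Wronskian is
\begin{equation}
\label{eq:D}
D=Z(\psi_{i+1}-\psi_i)\psi_{i'}+Z(\psi_{i'}-\psi_{i'-1})\psi_i
=\chi(1+z)\,z^{-N}(1-r^2z^{2N}).
\end{equation}
For $a<b$ it follows that $|\bd_a^TY\bd_b|^2=A_aA_{N-b}/|D|^2$, where
\begin{equation}
\label{eq:A}
A_0=\lambda|\psi_1|^2=\lambda\left|\frac{\chi(1+r)}{Z_0}\right|^2,\qquad
A_a=\gamma|1-z|^2|z|^{-2a}|1+rz^{2a}|^2\quad(a\ge1).
\end{equation}
From now on $F_i$ denotes the flux of~\eqref{eq:psi}. Since $F_1=A_0$ and
$F_{a+1}-F_a=A_a$,
\begin{equation}
\label{eq:F}
\sum_{a<i}A_a=F_i=|z|^{2-2i}\hat F_i,\qquad
\hat F_i=\re\big[\chi\,(1+rz^{2i-2})\,\overline{(1-rz^{2i-1})}\big].
\end{equation}
The double sum in~\eqref{eq:fourier} thus factorizes. For $i\le j$,
\begin{equation}
\label{eq:T}
K_N(i,j)=\int_0^\infty\cT_{ij}\,\frac{\dd\Omega}{2\pi},\qquad
\cT_{ij}=\frac{4F_iF_{N+1-j}}{|D|^2}
=\frac{4\,|z|^{2(j-i+1)}\,\hat F_i\,\hat F_{N+1-j}}
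{|\chi(1+z)|^2\,|1-r^2z^{2N}|^2}.
\end{equation}
By~\eqref{eq:flux} and~\eqref{eq:D},
\[
\re(D\bar\psi_i\bar\psi_{i'})=F_i|\psi_{i'}|^2+F_{i'}|\psi_i|^2
\ge2|\psi_i\psi_{i'}|\sqrt{F_iF_{i'}}>0 .
\]
Hence $D\ne0$, and the transmission coefficients obey $\cT_{ij}\le\cT_{ii}\le1$.

We need a few properties of $z$, $\chi$ and $r$, which do not depend on $N$. Near
$\Omega=0$ they are convergent power series in $\ii\Omega$ with real coefficients,
and
\begin{equation}
\label{eq:small}
\ln z=-\frac{\ii\Omega}\omega-\frac{\gamma\Omega^2}{2\omega^3}+O(\Omega^3),\qquad
\chi=\omega+O(\Omega),\qquad r=r_0+O(\Omega).
\end{equation}
Here $r_0=(\lambda-\omega)/(\lambda+\omega)$ if $k=0$ and $r_0=1$ if $k>0$. Thus
$r_0^2=R$ and $|r|^2=R+O(\Omega^2)$. As $\Omega\to\infty$ we have
$z\sim\gamma/(\ii\Omega)$, $\chi\to\gamma$ and $r\to\lambda/\gamma-1$. By
continuity, for all $\Omega>0$,
\[
|z|^2\le\frac1{1+c\Omega^2},\qquad|r|^2\le\min(C,1+C\Omega^2),\qquad
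|\chi|\le C,\qquad|\chi(1+z)|\ge c .
\]
For large $N$ this gives $|r^2z^{2N}|\le(1+c\Omega^2)^{-N/2}$, so that
\begin{equation}
\label{eq:den}
|1-r^2z^{2N}|\ge c\qquad\text{for }\Omega\ge N^{-1/2}.
\end{equation}
Using~\eqref{eq:den} in that range and $\cT_{ij}\le1$ below it, we get
\begin{equation}
\label{eq:dom}
\cT_{ij}\le C\,(1+c\Omega^2)^{-(j-i+1)}\qquad\text{for all }\Omega>0 .
\end{equation}
Integration over $\Omega$ gives the first bound in~\eqref{eq:bounds}.

To obtain~\eqref{eq:Klim}, let $u<v$ and set $\Omega=\sqrt{\omega^3s/(\gamma N)}$.
Then $\sqrt NK_N(i,j)=\kappa_0\int_0^\infty s^{-1/2}\cT_{ij}\,\dd s$.
By~\eqref{eq:dom}, $\cT_{ij}\le C/[1+c(v-u)s]$, so it suffices to treat $s$ in a
compact subset of $(0,\infty)$. There~\eqref{eq:F} and~\eqref{eq:small} give,
uniformly,
\[
\hat F_i\to\omega(1-R\ee^{-2su}),\qquad
r^2z^{2N}=R\ee^{-s-\ii\phi}+o(1),\qquad\phi=2\sqrt{N\omega s/\gamma}.
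\]
Therefore
\[
\cT_{ij}=g_s(u,v)\,\frac{1-R^2\ee^{-2s}}{|1-R\ee^{-s-\ii\phi}|^2}+o(1)
=g_s(u,v)\sum_{n=-\infty}^\infty(R\ee^{-s})^{|n|}\ee^{\ii n\phi}+o(1).
\]
As for the purely harmonic chain~\cite{RD}, the terms with $n\ne0$ drop out of the
integral by the Riemann--Lebesgue lemma. This proves~\eqref{eq:Klim}.

For the second bound in~\eqref{eq:bounds}, let $m=b-a>0$ and restrict the
integral~\eqref{eq:WP} to $\mathcal I=(0,\delta m^{-1/2})$, with $\delta$ a small
constant. On $\mathcal I$ we have $|z|^{2m}\ge c$ and $|Z_0|\le C/\Omega$,
so~\eqref{eq:D} and~\eqref{eq:A} give
\[
\frac{A_aA_{N-b}}{|D|^2}\ge c\,\Omega^4\,|1+rz^{2a}|^2\,|1+rz^{2(N-b)}|^2 .
\]
If $k=0$, then $|r_0|<1$ and the last two factors are bounded below, which gives
$W_{ab}\ge cm^{-5/2}$. If $k>0$, call $\Omega$ bad when the phase
$\vartheta=-2a\operatorname{Im}\ln z$ is within $\frac1{10}$ of an odd multiple of
$\pi$. At other points $|1+rz^{2a}|\ge\sin\frac1{10}-C\delta\ge c$. For $a=0$ no
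point is bad. For $a>0$ the phase increases from $0$, with a derivative that varies
by less than a factor $2$ on $\mathcal I$. The excluded phases fill a fraction at
most $0.2/(\pi-0.1)<\frac1{15}$ of any interval $[0,\vartheta_{\max}]$, so bad
points fill at most $\frac2{15}$ of $\mathcal I$. The same holds with $N-b$ in
place of $a$. Removing both bad sets and the lower half of $\mathcal I$ leaves at
least $\frac7{30}$ of it, and again $W_{ab}\ge cm^{-5/2}$.

For the third bound, let $j\ge i$. When $\Omega\ge\epsilon:=N^{-1/2}$,
\eqref{eq:den} gives
\[
\sum_{b\ge j}|\be_i^TY\bd_b|^2=\frac{|\psi_i|^2F_{N+1-j}}{|D|^2}
\le C(1+c\Omega^2)^{-(j-i+1)} .
\]
At lower frequencies we bound this sum by the sum over all $b$, which is
$(Y\Lambda Y^\dagger)_{ii}=\re Y_{ii}\ge0$. Since $\re Y_{ii}$ is the cosine
transform of $G_{ii}(t)$,
\[
\frac2\pi\int_0^\infty\frac{\epsilon\,\re Y_{ii}}{\epsilon^2+\Omega^2}\,\dd\Omega
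=\Big[\Big(\epsilon+\Lambda+\frac V\epsilon\Big)^{-1}\Big]_{ii}
\le\frac2N\sum_{n=0}^{N-1}
\frac\epsilon{\epsilon^2+4\omega^2\sin^2\frac{\pi n}{2N}}\le C .
\]
Here we used $\Lambda+V/\epsilon\ge\omega^2L/\epsilon$ and the cosine eigenvectors
of $L$. Thus $\int_0^\epsilon\re Y_{ii}\,\dd\Omega\le CN^{-1/2}$, and
$\sum_{b\ge j}P_{ib}\le C(j-i+1)^{-1/2}$. Reflection gives the corresponding bound
to the left of $i$, which completes the proof of~\eqref{eq:bounds}.

\section{Derivation of the large $N$ limit}
\label{app:limit}

Let $f_N(a/N)=(T_+-\tau_a)/\Delta T$, interpolated linearly, so that $f_N(0)=0$
and $f_N(1)=1$. Let $\cJ_N=\sqrt NJ/\Delta T$. On the triangle $0\le x<y\le1$
define
\[
\mu_N=\sqrt N\sum_{a<b}W_{ab}\,\delta_{(a/N,\,b/N)},\qquad
\cE_N(f,\varphi)=\int[f(y)-f(x)][\varphi(y)-\varphi(x)]\,\dd\mu_N .
\]
Kirchhoff's laws~\eqref{eq:kirchhoff} state that for every function $\varphi$
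\begin{equation}
\label{eq:weakN}
\cE_N(f_N,\varphi)=\cJ_N\,[\varphi(1)-\varphi(0)] .
\end{equation}
A link $(a,b)$ contributes to $K_N(i,j)$ for exactly $(b-a)^2$ pairs $(i,j)$, all
with $|i-j|<b-a$. The first bound in~\eqref{eq:bounds} therefore gives, for
$1/N\le\varepsilon\le1$,
\begin{equation}
\label{eq:diag}
\int_{y-x\le\varepsilon}(y-x)^2\,\dd\mu_N
\le N^{-3/2}\sum_{|i-j|<\varepsilon N}K_N(i,j)\le C\sqrt\varepsilon .
\end{equation}
Taking $\varphi=f_N$ in~\eqref{eq:weakN} gives $\cJ_N=\cE_N(f_N,f_N)$. Taking
$\varphi(x)=x$ and using Cauchy--Schwarz with $\varepsilon=1$ gives
$\cJ_N^2\le C\cJ_N$. Hence $\cJ_N\le C$, and by the second bound
in~\eqref{eq:bounds},
\[
S:=\sum_{a<b}\frac{(\tau_a-\tau_b)^2}{(b-a)^{5/2}}
\le\frac{C\,\Delta T^2}{\sqrt N}.
\]

We next derive~\eqref{eq:holder}. Take nested integer intervals
$I_0=[a,b]\supset I_1\supset\cdots$ shrinking to $\{a\}$, with
$|I_{n+1}|=\lceil|I_n|/2\rceil$. By Cauchy--Schwarz, the averages of $\tau$ over
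$I_n$ and $I_{n+1}$ differ by at most $2|I_n|^{1/4}\sqrt S$. The sizes decrease
geometrically, so $\tau_a$ is within $C(b-a)^{1/4}\sqrt S$ of the average over
$I_0$. The same holds for $\tau_b$, which proves the first inequality. The second
follows from
\[
|T_i-\tau_i|\le\sum_aP_{ia}|\tau_a-\tau_i|
\le C\,\Delta T\,N^{-1/4}\sum_aP_{ia}|a-i|^{1/4},
\]
where the last sum is bounded by the third estimate in~\eqref{eq:bounds}.

By the Arzel\`a--Ascoli theorem, any sequence of lengths has a subsequence along
which $f_N\to f$ uniformly and $\cJ_N\to\cJ_\infty$. It remains to identify these
limits. By~\eqref{eq:Klim}, $\mu_N([0,u]\times[v,1])\to\cK(u,v)$ for $0<u<v<1$.
Now $\ee^{su}-R\ee^{-su}$ is the mass given to $[0,u]$ by the measure
$(1-R)\delta_0+s(\ee^{sx}+R\ee^{-sx})\,\dd x$. So~\eqref{eq:laplace} shows that
$\cK(u,v)=\mu([0,u]\times[v,1])$ for a positive measure $\mu$. Inside the triangle
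$\mu$ has the density
\[
\kappa_0\int_0^\infty s^{3/2}\,\ee^{-s(y-x)}\,
\frac{(1+R\ee^{-2sx})(1+R\ee^{-2s(1-y)})}{1-R^2\ee^{-2s}}\,\dd s,
\]
which lies between $c(y-x)^{-5/2}$ and $C(y-x)^{-5/2}$. If $R<1$, it also has
densities at most $Cy^{-3/2}$ on the edge $x=0$ and $C(1-x)^{-3/2}$ on the edge
$y=1$, and a finite atom at $(0,1)$. Let $\cE$ be the form built from $\mu$.

Approximation by step functions shows that
$\int H\,\dd\mu_N\to\int H\,\dd\mu$ for every continuous $H$ that vanishes near the
diagonal. Insert in $\cE_N$ a continuous cutoff equal to $0$ for
$y-x\le\varepsilon/2$ and to $1$ for $y-x\ge\varepsilon$. Letting $N\to\infty$ and
then $\varepsilon\to0$ gives $\cE(f,f)\le C$. For Lipschitz $\varphi$, the part
of~\eqref{eq:weakN} removed by the cutoff is $O(\varepsilon^{1/4})$, by
Cauchy--Schwarz and~\eqref{eq:diag}. The same two limits thus give
\begin{equation}
\label{eq:weak}
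\cE(f,\varphi)=\cJ_\infty\,[\varphi(1)-\varphi(0)] .
\end{equation}
Now let $f_*(u)=\int_0^u\cU(v)\,\dd v$, with $\cU$ given by~\eqref{eq:solution}.
For $\varphi$ Lipschitz or equal to $f_*$, Fubini's theorem and~\eqref{eq:int} give
\begin{equation}
\label{eq:weakstar}
\cE(f_*,\varphi)=\iint\cK(u,v)\,\varphi'(u)\,\cU(v)\,\dd u\,\dd v
=\cJ\,[\varphi(1)-\varphi(0)] .
\end{equation}
In particular $\cE(f_*,f_*)<\infty$.

To conclude we use the Sobolev space $H^{3/4}(0,1)$, with squared norm
\[
\|\varphi\|^2=\int_0^1\varphi^2\,\dd x
+\iint\frac{[\varphi(y)-\varphi(x)]^2}{|y-x|^{5/2}}\,\dd x\,\dd y .
\]
We need three standard facts~\cite{LM}. The space embeds continuously in $C[0,1]$.
Smooth functions on $[0,1]$ are dense in it. Its elements that vanish at $0$ and
$1$ obey Hardy's inequality
$\int_0^1\varphi^2\,[x(1-x)]^{-3/2}\,\dd x\le C\|\varphi\|^2$.

The lower bound on the density of $\mu$ shows that $f$ and $f_*$ belong to
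$H^{3/4}$. The upper bounds show that $\cE(\varphi,\varphi)\le C\|\varphi\|^2$,
where Hardy's inequality, applied to $\varphi$ minus its linear interpolant,
controls the edge terms. Equations~\eqref{eq:weak} and~\eqref{eq:weakstar}
therefore extend to all $\varphi\in H^{3/4}$. Choose $\varphi=f-f_*$, which
vanishes at both ends, and subtract them. This gives $\cE(f-f_*,f-f_*)=0$, so
$f=f_*$, and then $\cJ_\infty=\cJ$. The limits do not depend on the subsequence.
Together with the second inequality in~\eqref{eq:holder}, this
proves~\eqref{eq:limit}.

\end{document}
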